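\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}

\title{Rotation groups as virtual retracts of graph products:\\ a proof by roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of A.~Genevois states that rotation groups (or \emph{periagroups}), which include Coxeter groups and graph products of groups, virtually embed into graph products as virtual retracts. We give a short proof based on classical properties of root systems. Both the embedding and the retraction are read off from one pair of commuting actions. The proof also covers groups with an irreducible affine parabolic subgroup of rank at least three, for which the cocompactness needed in the original construction of the retraction fails.
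\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Coxeter groups are generated by reflections, which swap the endpoints of edges in a graph. Replacing edges with cliques, and reflections with groups that permute the vertices of these cliques freely and transitively, Genevois arrived in \cite{Mediangle} at the notion of a \emph{rotation group}. He proved that rotation groups are the groups described by the following definition, which is all we will need to know about them.

\begin{definition}
Let $\Gamma$ be a simplicial graph whose edges $e$ carry integers $\lambda(e)\geq 2$ and whose vertices $v$ carry groups $G_v$, forming a collection $\mathcal{G}$. Suppose that the groups at both ends of $e$ have order two whenever $\lambda(e)>2$. The \emph{periagroup} $\Pi(\Gamma,\mathcal{G},\lambda)$ is the quotient of the free product of the $G_v$ by the relations
$$aba\cdots = bab\cdots \qquad (\lambda(e) \text{ letters on each side}),$$
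where $e=\{v,v'\}$ is an edge and $a\in G_v$, $b\in G_{v'}$ are non-trivial.
\end{definition}

\noindent
One obtains a Coxeter group when every $G_v$ has order two, and the graph product $\Gamma\mathcal{G}$ when every label is $2$. Haglund and Wise showed in \cite{HW10} that a finitely generated Coxeter group has a finite-index subgroup that embeds into a right-angled Coxeter group. This article gives a new proof of the following extension, stated as Theorem~1.2 in \cite{Rotation}.

\begin{thm}\label{thm:Main}
Let $\Pi=\Pi(\Gamma,\mathcal{G},\lambda)$ be a periagroup over a finite graph. There exist a finite-index subgroup $\Pi'\leq\Pi$, a graph product $\Phi\mathcal{H}$ over a finite graph whose vertex-groups are isomorphic to members of $\mathcal{G}$, and an injective morphism $\Pi'\to\Phi\mathcal{H}$ whose image is a retract of a finite-index subgroup of $\Phi\mathcal{H}$.
\end{thm}

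\noindent
Taking all the vertex-groups of order two gives:

\begin{cor}\label{cor:Coxeter}
Every finitely generated Coxeter group has a finite-index subgroup isomorphic to a virtual retract of a finitely generated right-angled Coxeter group.
\end{cor}

\noindent
The argument in \cite{Rotation} uses the mediangle geometry of periagroups, a completion to a quasi-median graph, separability properties, and finally a criterion from \cite{Special}. That criterion produces a retraction for actions with finitely many orbits of vertices \cite[Theorem~1.2]{Special}. This hypothesis is omitted where the criterion is quoted in \cite{Rotation}, and it does not always hold. For a Coxeter group, the completion is the one-skeleton of the Niblo--Reeves cube complex \cite{NR}, on which the action is cocompact exactly when there is no irreducible affine parabolic subgroup of rank at least three \cite{CM}. So the retraction needs an additional argument, and we know of no earlier one, even for Corollary~\ref{cor:Coxeter}. (The authors of \cite{HMV} credit K.~Schreve with pointing out a mistake in \cite{Rotation}; we do not know whether it is this one.)

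\medskip \noindent
Our proof uses none of these tools. Its only inputs are the classical facts on roots stated in Theorems~\ref{thm:Roots} and~\ref{thm:Affine}. We construct a set on which $\Pi'$ acts on the left with finitely many orbits and on which $\Phi\mathcal{H}$ acts on the right; Lemma~\ref{lem:Criterion} then yields injectivity and the retraction together. The vertices of $\Phi$ are roots modulo an integer, and they act by flipping roots in \emph{orientations} (Section~\ref{section:Labels}). There may be infinitely many orbits of orientations, but a compactness argument shows that the only way to go to infinity is through cusps attached to affine subsystems (Section~\ref{section:Obstruction}). Inside a cusp, flips commute with certain shifts, which allows us to cut the cusp off and glue its opposite sides together (Section~\ref{section:Cusps}). This last step is not needed for the embedding.

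\medskip \noindent
Several ideas are borrowed. Orientations and flips come from \cite{Sageev,NR}. The action by flips is the canonical completion of Haglund and Wise \cite{HW08}, and labelling paths by orbits of walls is the method of \cite{HW08,HW10,Special}. The splitting of $\Pi$ in Section~\ref{section:Periagroups} is from \cite{Mediangle}. The finiteness statements of Section~\ref{section:Obstruction} are close to results of Brink and Howlett \cite{BH} and of Caprace \cite{Caprace}; we prove them directly, using limits of roots as in \cite{HLR,DHR}. Cashen, Chu and Tao \cite{CCT} also use congruence subgroups to make the stabilisers of affine parabolic subgroups act by translations. Finally, closing the cusps is analogous to the enlargement of cusp subgroups by which virtual retractions are obtained in the relatively hyperbolic setting \cite{CDW}.

\section{Preliminaries}

\subsection{Commuting actions}

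\noindent
Theorem~\ref{thm:Main} will be an instance of the following observation.

\begin{lemma}\label{lem:Criterion}
Let $Y$ be a set with a left action of a group $G$ and a commuting right action of a group $A$. Assume that $G$ has finitely many orbits, that $o\in Y$ has trivial stabiliser in $G$, and that $\iota:G\to A$ is a morphism satisfying $o\cdot\iota(g)=g\cdot o$ for every $g\in G$. Then $\iota$ is injective and $\iota(G)$ is a retract of a finite-index subgroup of $A$.
\end{lemma}

\begin{proof}
The group $A$ permutes the $G$-orbits, so the stabiliser $K\leq A$ of the orbit $G\cdot o$ has finite index. It contains $\iota(G)$. Define $\rho:K\to G$ by $o\cdot k=\rho(k)\cdot o$. This is a morphism because the two actions commute, and $\rho\circ\iota$ is the identity.
\end{proof}

\subsection{Roots}

\noindent
\textbf{Convention:} We fix a periagroup $\Pi=\Pi(\Gamma,\mathcal{G},\lambda)$ over a finite graph. After deleting vertices, we may assume that no $G_v$ is trivial. We assume that $\Gamma$ is non-empty, and we also write $\Gamma$ for its vertex-set.

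\medskip \noindent
Let $\widehat W$ be the Coxeter group defined by $(\Gamma,\lambda)$. Let $V$ be the real vector space with basis $(\alpha_v)_{v\in\Gamma}$, endowed with the symmetric bilinear form $B$ such that $B(\alpha_v,\alpha_v)=1$ and, for $v\neq v'$,
$$B(\alpha_v,\alpha_{v'})=\begin{cases} -\cos(\pi/\lambda(\{v,v'\})) & \text{if $v$ and $v'$ are adjacent,}\\ -1&\text{otherwise.}\end{cases}$$
If $B(\alpha,\alpha)=1$, let $r_\alpha$ be the reflection $\xi\mapsto\xi-2B(\xi,\alpha)\alpha$. The group $\widehat W$ acts faithfully on $V$ by $v\mapsto r_{\alpha_v}$. The \emph{roots} are the translates of the \emph{simple roots} $\alpha_v$. We denote by $R$ the set of roots, and by $R^+$ the set of \emph{positive} roots, those with non-negative coefficients. For $T\subset\Gamma$, we write $V_T$ for the span of $\{\alpha_t\mid t\in T\}$, and we call $T$ \emph{irreducible} if it has no partition into two non-empty parts spanning orthogonal subspaces. The \emph{dominance order} on $R$ is defined by
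$$\alpha\preceq\beta \quad\text{if, for every } w\in\widehat W,\quad w\alpha\in R^+\Rightarrow w\beta\in R^+.$$
It is a partial order, preserved by $\widehat W$ and reversed by negation.

\begin{thm}\label{thm:Roots}
The following assertions hold.
\begin{itemize}
\item[(i)] $R=R^+\sqcup -R^+$. If $w=v_1\cdots v_k$ is a reduced word, then $R^+\setminus wR^+$ consists of the $k$ distinct roots $\gamma_i:=v_1\cdots v_{i-1}\alpha_{v_i}$.
\item[(ii)] The roots in $V_T$ are the $\langle T\rangle$-translates of the $\alpha_t$, $t\in T$. In particular, the support of a root is irreducible.
\item[(iii)] The non-zero coefficients of a positive root are at least $1$. A bounded subset of $V$ contains only finitely many roots.
\item[(iv)] Two roots $\alpha,\beta$ are comparable for $\preceq$ if and only if $B(\alpha,\beta)\geq1$.
\end{itemize}
\end{thm}

\noindent
See \cite[Chapter~5]{Humphreys} for (i) and (ii), \cite{Brink} and \cite{HLR} for the two parts of (iii), and \cite{BH} or \cite[Section~2.3]{Caprace} for (iv). By (i), a generator $v$ permutes $R^+\setminus\{\alpha_v\}$, so $\alpha_v$ is minimal in $R^+$. With the notation of (i), an induction on $k$ gives, for every $\xi\in V$,
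\begin{equation}\label{eq:Expand}
w\xi=\xi-2\sum_{i=1}^k B(\xi,\alpha_{v_i})\,\gamma_i.
\end{equation}

\subsection{Periagroups}\label{section:Periagroups}

\noindent
Let $S$ be the set of vertices lying on an edge with label $>2$, let $U:=\Gamma\setminus S$, and let $W:=\langle S\rangle\leq\widehat W$. Sending $s\in S$ to the non-trivial element of $G_s$ defines a morphism $W\to\Pi$. Killing the groups $G_u$, $u\in U$, defines a left inverse $p:\Pi\to W$. Hence $\Pi=\Rot\rtimes W$, where $\Rot:=\ker p$. Set
$$\Omega:=\{w\alpha_v\mid w\in W,\ v\in\Gamma\}.$$
A root of $\Omega$ lies either in $V_S$, in which case it has \emph{type C}, or in $\alpha_u+V_S$ for a unique $u\in U$, in which case it has \emph{type $u$}. Every root in $V_S$ belongs to $\Omega$.

\begin{lemma}\label{lem:Conjugates}
For $u\in U$ and $w\in W$, the morphism $G_u\to\Rot$ given by $g\mapsto wgw^{-1}$ depends only on $\omega:=w\alpha_u$; denote it by $j_\omega$. If $|B(\omega,\omega')|<1$, then the images of $j_\omega$ and $j_{\omega'}$ commute.
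\end{lemma}

\begin{proof}
Let $W_u\leq W$ be generated by the neighbours of $u$ in $S$. It fixes $\alpha_u$ and centralises $G_u$. We claim that, for $u,v\in U$ and $w\in W$,
$$B(\alpha_u,w\alpha_v)>-1\quad\Rightarrow\quad w\in W_uW_v.$$
We may assume that $w$ has minimal length in $W_uwW_v$. Suppose that $w=s_1\cdots s_k$ is reduced with $k\geq1$, and let $\gamma_1,\dots,\gamma_k\in V_S$ be the associated positive roots. By minimality, $s_k\notin W_v$, so $B(\alpha_v,\alpha_{s_k})=-1$. Also $r_{\gamma_k}\notin W_u$, since $r_{\gamma_k}w$ is shorter than $w$. Thus the support of $\gamma_k$ contains a vertex not adjacent to $u$, and $B(\alpha_u,\gamma_k)\leq-1$ by Theorem~\ref{thm:Roots}(iii). As $B(\alpha_v,\alpha_{s_i})\leq 0$ and $B(\alpha_u,\gamma_i)\leq0$ for every $i$, formula~\eqref{eq:Expand} gives $B(\alpha_u,w\alpha_v)\leq B(\alpha_u,\alpha_v)-2\leq-1$. This proves the claim.

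\medskip \noindent
In particular, the stabiliser of $\alpha_u$ in $W$ is $W_u$, so $j_\omega$ is well defined. If $|B(\omega,\omega')|<1$, the claim shows that $(\omega,\omega')$ is a $W$-translate of a pair $(\alpha_u,\alpha_v)$. Then $u$ and $v$ are adjacent, so $G_u$ and $G_v$ commute.
\end{proof}

\subsection{Affine subspaces}

\noindent
A non-empty subset $J\subset\Gamma$ is \emph{affine} if it is irreducible and if some $\delta=\sum_{v\in J}d_v\alpha_v$, with all $d_v>0$, is orthogonal to $V_J$. For $\xi=\sum_{v\in J} y_vd_v\alpha_v$, we then have
$$B(\xi,\xi)=-\tfrac12\sum_{v,v'\in J}B(\alpha_v,\alpha_{v'})\,d_vd_{v'}(y_v-y_{v'})^2,$$
so $B$ is positive semi-definite on $V_J$ with kernel $\mathbb{R}\delta$. Therefore $\langle J\rangle$ is an irreducible affine Weyl group. Its walls form finitely many families of equally spaced parallel hyperplanes \cite[Chapter~4 and Section~6.5]{Humphreys}. In terms of roots:

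\begin{thm}\label{thm:Affine}
If $J$ is affine, then the roots in $V_J$ fall into finitely many \emph{classes} modulo $\mathbb{R}\delta$. Each class $\fc$ is a progression $\alpha+\mathbb{Z}\delta_\fc$, whose \emph{step} $\delta_\fc$ is a positive multiple of $\delta$.
\end{thm}

\noindent
Let $\delta_J$ denote the shortest step. Notice that an affine $J$ with $|J|\geq3$ lies in $S$. Indeed, if $v,v'\in J$ are distinct and not adjacent, then $\alpha_v+\alpha_{v'}$ is isotropic, which forces $J=\{v,v'\}$. So, by irreducibility, every vertex of $J$ lies on an edge with label $>2$.

\begin{lemma}\label{lem:Affine}
There exists $\varepsilon>0$ such that the following hold for every affine $J$.
\begin{itemize}
\item[(i)] For every $w\in\widehat W$, the vector $w\delta_J$ has non-negative coefficients.
\item[(ii)] Two roots in $V_J$ are comparable if and only if they lie in the same class, and $\alpha\prec\alpha+\delta_\fc$ for $\alpha\in\fc$.
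\item[(iii)] A positive root $\beta$ either lies in $V_J$; or is orthogonal to $V_J$, with support disjoint from $J$; or satisfies $B(\beta,\delta_J)\leq-\varepsilon$.
\item[(iv)] The set $\{\beta\in R\mid B(\beta,\delta_J)<0\}$ is upward closed for $\preceq$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $B(\alpha_v,\delta_J)\leq0$ for every $v$, with equality exactly when $v\in J$ or $\alpha_v\perp V_J$. So (i) follows from~\eqref{eq:Expand}, and (iii) from Theorem~\ref{thm:Roots}(ii) and~(iii). For (ii), roots $\alpha,\beta\in V_J$ with $B(\alpha,\beta)\geq1$ satisfy $B(\alpha-\beta,\alpha-\beta)\leq0$, so they lie in the same class; and $\alpha\prec\alpha+\delta_\fc$ by (i).

\medskip \noindent
For (iv), suppose that $B(\beta,\delta_J)<0$ and $\beta\preceq\gamma$. Then $\beta$ is positive, hence so is $\gamma$, and $B(\gamma,\delta_J)\leq0$. If equality holds, then $r_\gamma$ fixes $\delta_J$, so $r_\gamma\beta$ is positive. But then $r_\gamma\gamma=-\gamma$ is positive, which is absurd.
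\end{proof}

\noindent
Let $\mathcal{P}$ be the set of subspaces $P=wV_J$, with $w\in W$ and $J\subset S$ affine. Each $P$ has its classes, its steps, and its shortest step $\delta_P$; by (ii), these are determined by $P$ and the dominance order. Translating Lemma~\ref{lem:Affine}, we get a partition
\begin{equation}\label{eq:Partition}
R=Z_P\sqcup-Z_P\sqcup(R\cap P)\sqcup(R\cap P^\perp),\qquad Z_P:=\{\beta\in R\mid B(\beta,\delta_P)\leq-\varepsilon\},
\end{equation}
in which $Z_P$ is upward closed and $-Z_P$ is downward closed.

\subsection{Orientations}

\begin{definition}
An \emph{orientation} is an upward closed subset $x\subset R$ that contains exactly one of $\pm\alpha$ for every root $\alpha$, and such that $x\triangle R^+$ is a finite subset of $V_S$. We denote by $X$ the set of orientations, and by $\Min(x)$ the set of minimal elements of $x$.
\end{definition}

\noindent
The group $W$ acts on $X$. The orientations $wR^+$, $w\in W$, are the \emph{chambers}. By Theorem~\ref{thm:Roots}(i), $W$ permutes them freely.

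\begin{lemma}\label{lem:Flip}
Let $x\in X$. Every root of $x$ lies above a root of $\Min(x)$. If $\alpha\in\Min(x)\cap V_S$, then the \emph{flip} $x\triangle\{\pm\alpha\}$ is an orientation. Its minimal roots include $-\alpha$ and every $\beta\in\Min(x)$ with $|B(\alpha,\beta)|<1$.
\end{lemma}

\begin{proof}
Given $\beta\in x$, choose $w\in\widehat W$ with $w\beta$ negative. The roots of $x$ below $\beta$ lie in the finite set $x\setminus w^{-1}R^+$, whence the first assertion. Next, $x\setminus\{\alpha\}$ is upward closed. If $-\alpha\prec\gamma$, then $-\gamma\prec\alpha$, so $\gamma\in x\setminus\{\alpha\}$. Thus the flip is an orientation. No root of $x$ lies below $-\alpha$, because $-\alpha\notin x$. Finally, $\beta$ is not comparable to the only new root $-\alpha$.
\end{proof}

\noindent
For instance, if $w\in W$, then $w\alpha_v$ is minimal in $wR^+$ for every $v\in\Gamma$; and, for $s\in S$, flipping $w\alpha_s$ yields $wsR^+$.

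\medskip \noindent
Let $\fc$ be a class of some $P\in\mathcal{P}$. Since $x\triangle R^+$ is finite, $x\cap\fc$ is a half-line $m_\fc(x)+\mathbb{Z}_{\geq0}\,\delta_\fc$. Since $x$ contains exactly one root from each opposite pair,
\begin{equation}\label{eq:Opposite}
m_\fc(x)+m_{-\fc}(x)=\delta_\fc.
\end{equation}

\section{Obstruction to cocompactness}\label{section:Obstruction}

\noindent
This section shows that $W$ can only fail to have finitely many orbits on $X$ because of the subspaces in $\mathcal{P}$, and describes the orientations responsible for this.

\begin{definition}
Let $x\in X$, $P\in\mathcal{P}$ and $M\geq0$. We say that $x$ is
\begin{itemize}
\item \emph{$M$-linear on $P$} if some linear form $f$ on $P$ satisfies $f(\delta_P)=1$ and $f\geq-M$ on $x\cap P$;
\item \emph{trapped in $P$} if $\Min(x)\subset P\cup P^\perp$.
\end{itemize}
\end{definition}

\noindent
A chamber $wR^+$ is $0$-linear on every $P$: by Lemma~\ref{lem:Affine}(i), we can take for $f(\xi)$ a positive multiple of the sum of the coefficients of $w^{-1}\xi$. In general, \eqref{eq:Opposite} shows that a form $f$ as in the definition satisfies, for every class $\fc$ of $P$,
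\begin{equation}\label{eq:Bound}
-M\leq f(m_\fc(x))\leq M+f(\delta_\fc).
\end{equation}

\subsection{Trapped orientations}

\begin{lemma}\label{lem:Dichotomy}
Set $M_0:=1/\varepsilon$. An orientation that is not $M_0$-linear on $P$ is trapped in $P$.
\end{lemma}

\begin{proof}
Suppose that $\beta\in\Min(x)$ lies outside $P\cup P^\perp$, and let $\beta^+$ be the one of $\pm\beta$ that belongs to $Z_P$. Let $\gamma\in x\cap P$. We cannot have $\beta^+\preceq\gamma$, since $Z_P$ is upward closed. We cannot have $\gamma\prec\beta^+$ either, since $\beta$ is minimal in $x$ and $-\beta\notin x$. Hence $B(\beta^+,\gamma)<1$. The form $f:=B(\beta^+,\cdot)/B(\beta^+,\delta_P)$ then shows that $x$ is $M_0$-linear on $P$.
\end{proof}

\begin{lemma}\label{lem:Trapped}
Let $x$ be trapped in $P$.
\begin{itemize}
\item[(i)] $\Min(x)$ consists of the roots $m_\fc(x)$, for $\fc$ a class of $P$, and of the minimal elements of $x\cap P^\perp$.
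\item[(ii)] For a class $\fc$ of $P$ and $k\in\mathbb{Z}$, translating $x\cap\fc$ by $k\delta_\fc$ and $x\cap-\fc$ by $-k\delta_\fc$ yields an orientation.
\item[(iii)] If $x$ is also trapped in $Q\in\mathcal{P}$, then $Q=P$ or $Q\perp P$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $-Z_P$ is downward closed and contains no minimal root of $x$, so it is disjoint from $x$. Therefore
$$x=Z_P\sqcup(x\cap P)\sqcup(x\cap P^\perp).$$
Now $Z_P$ is upward closed, no root of $-Z_P$ lies above a root of $P\cup P^\perp$, and a root of $P$ is comparable to no root of $P\cup P^\perp$ outside its class. Assertions (i) and (ii) follow.

\medskip \noindent
For (iii), each $m_\fc(x)$, with $\fc$ a class of $P$, lies in $Q$ or in $Q^\perp$ by (i). These roots span $P$ by~\eqref{eq:Opposite}. They cannot be split into two non-empty orthogonal families, because $P$ is a translate of some $V_J$ with $J$ irreducible. So $P\subset Q$ or $P\perp Q$, and we conclude by symmetry.
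\end{proof}

\subsection{Two finiteness properties}

\noindent
Our goal is now to prove the next two statements.

\begin{prop}\label{prop:Cofinite}
For every $M\geq0$, the orientations that are $M$-linear on every $P\in\mathcal{P}$ form finitely many $W$-orbits.
\end{prop}

\begin{prop}\label{prop:Pairs}
There exists a finite set $F\subset R$ such that, for all $x\in X$ and $\alpha,\beta\in\Min(x)$, we have $B(\alpha,\beta)\in B(F,F)\cup\{0\}$; and, if $B(\alpha,\beta)=-1$, then $\alpha+\beta$ is a $W$-translate of a vector in $F+F$.
\end{prop}

\noindent
Both rest on a compactness argument.

\begin{lemma}\label{lem:Small}
Among the positive roots $\beta$ that satisfy $B(\beta,\alpha_v)<1$ for every $v\in\Gamma$, all but finitely many lie in some $V_J$ with $J\subset S$ affine.
\end{lemma}

\begin{proof}
No such root lies in $V_J$ for an affine $J=\{v,v'\}$, as this would give $B(\beta,\alpha_v)=-B(\beta,\alpha_{v'})=\pm1$. So, if the lemma fails, there are distinct such roots $\beta_1,\beta_2,\dots$ lying in no $V_J$ with $J$ affine. The sum $t_k$ of the coefficients of $\beta_k$ tends to infinity, and we may assume that $\beta_k/t_k$ converges to a vector $\xi$. Its coefficients are non-negative with sum $1$. Moreover, $B(\xi,\xi)=0$ and $B(\xi,\alpha_v)\leq0$ for every $v$. Hence $B(\xi,\alpha_v)=0$ for $v$ in the support of $\xi$. It follows that the irreducible components $J_1,\dots,J_q$ of this support are affine, and that $\xi=\sum_i c_i\delta_{J_i}$ with all $c_i>0$.

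\medskip \noindent
For $k$ large, the support of $\beta_k$ contains $J_1$, so Lemma~\ref{lem:Affine}(iii) gives $B(\beta_k,\xi)\leq-c_1\varepsilon$. Fix $\eta\in(0,1)$ with $\eta<(1-\eta)c_1\varepsilon$. For $k$ large, the vector $\zeta_k:=\beta_k/t_k-(1-\eta)\xi$ has non-negative coefficients with sum $\eta$, so $B(\beta_k,\zeta_k)\leq\eta$. Then
$$\frac1{t_k}=B(\beta_k,\beta_k/t_k)=(1-\eta)B(\beta_k,\xi)+B(\beta_k,\zeta_k)\leq-(1-\eta)c_1\varepsilon+\eta<0,$$
a contradiction.
\end{proof}

\noindent
Call an orientation \emph{normalised} if it contains all the simple roots.

\begin{lemma}\label{lem:Normalised}
Every $W$-orbit in $X$ contains a normalised orientation. Moreover, there are finite sets of roots $F_\ast$ and $F(M)$, for $M\geq0$, such that the following hold for every normalised $x$.
\begin{itemize}
\item[(i)] Every root in $\Min(x)\cup(x\triangle R^+)$ lies in $F_\ast$ or in some $V_J$ with $J\subset S$ affine.
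\item[(ii)] If $x$ is $M$-linear on $V_J$, then $m_\fc(x)\in F(M)$ for every class $\fc$ of $V_J$.
\end{itemize}
\end{lemma}

\begin{proof}
If $-\alpha_v\in x$, then $v\in S$ and $vx$ contains fewer negative roots than $x$. This proves the first assertion.

\medskip \noindent
Let $x$ be normalised, and let $\beta$ be a positive non-simple root with $B(\beta,\alpha_v)\geq1$ for some $v$. As $\alpha_v$ is minimal in $R^+$, we have $\alpha_v\prec\beta$. So $\beta$ is a non-minimal root of $x$, and neither $\beta$ nor $-\beta$ lies in $\Min(x)\cup(x\triangle R^+)$. Thus (i) follows from Lemma~\ref{lem:Small}.

\medskip \noindent
For (ii), the forms $f$ on $V_J$ with $f(\delta_J)=1$ and $f(\alpha_v)\geq-M$ for all $v\in J$ make up a bounded set, since the coefficients of $\delta_J$ on $J$ are positive. Fix $\alpha\in\fc$ and write $m_\fc(x)=\alpha+k\delta_\fc$. Then \eqref{eq:Bound} bounds $|k|$ independently of $x$.
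\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cofinite}.]
By Lemma~\ref{lem:Normalised}(i), a normalised orientation is determined by its intersections with $F_\ast$ and with the $V_J$. If it is $M$-linear on each $V_J$, then Lemma~\ref{lem:Normalised}(ii) leaves finitely many possibilities for these intersections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Pairs}.]
Choose a finite set $F=-F$ of roots containing $F_\ast$, $F(M_0)$, and two consecutive roots from each class of each $V_J$ with $J\subset S$ affine. We may assume that $x$ is normalised and that $\alpha\notin F$. By Lemma~\ref{lem:Normalised}(i), $\alpha$ lies in a class $\fc$ of some $V_J$, and $\alpha=m_\fc(x)$ by minimality. By Lemma~\ref{lem:Normalised}(ii), $x$ is not $M_0$-linear on $V_J$, so it is trapped in $V_J$. Hence either $B(\alpha,\beta)=0$ or $\beta\in V_J$. In the latter case, $B(\alpha,\beta)$ depends only on the classes of the two roots, so it belongs to $B(F,F)$. If it equals $-1$, then $\beta=m_{-\fc}(x)$ and $\alpha+\beta=\delta_\fc\in F+F$.
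\end{proof}

\section{Roots modulo an integer}\label{section:Labels}

\noindent
We now define the graph $\Phi$ and the subgroup $\Pi'$. Keep the set $F=-F$ from the previous proof, and enlarge it so that it also contains the simple roots and the finitely many roots in $V_{\{v,v'\}}$ for each edge $\{v,v'\}$ of $\Gamma$.

\medskip \noindent
Let $\mathcal{O}$ be the ring generated by the algebraic integers $2B(\alpha_v,\alpha_{v'})$. It is a free abelian group of finite rank. The module $L:=\bigoplus_v\mathcal{O}\alpha_v$ is $\widehat W$-invariant, it contains $R$, and $2B(L,L)\subset\mathcal{O}$. Set $D:=2B(F,F)\cup\{0\}$, a finite symmetric set containing $\pm 2$. Fix an integer $n\geq2$ so large that
\begin{itemize}
\item distinct elements of $D$ are distinct modulo $n\mathcal{O}$;
\item no non-zero vector of $F+F$ lies in $nL$.
\end{itemize}
Let $W'$ be the kernel of the action of $W$ on the finite set $L/nL$, and let $\Pi':=p^{-1}(W')=\Rot\rtimes W'$. It has finite index in $\Pi$.

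\begin{definition}
The \emph{label} $[\alpha]$ of a root $\alpha\in\Omega$ is the image of $\{\pm\alpha\}$ in $L/nL$. The vertices of the finite graph $\Phi$ are the labels, and $[\alpha],[\beta]$ are adjacent if $2B(\alpha,\beta)$ is congruent modulo $n\mathcal{O}$ to an element of $D\cap(-2,2)$.
\end{definition}

\noindent
Adjacency is well defined because $D=-D$, and there are no loops because $2\in D$. The type of a root can be read from its coordinates along $U$ modulo $n$, so labels have types. The group $W$ acts on $\Phi$ preserving types, and $W'$ acts trivially.

\begin{lemma}\label{lem:Labels}
Let $x\in X$ and let $\alpha,\beta\in\Min(x)\cap\Omega$ be distinct. Then $[\alpha]\neq[\beta]$. If $[\alpha]$ and $[\beta]$ are adjacent, then $|B(\alpha,\beta)|<1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Pairs}, $2B(\alpha,\beta)$ lies in $D$, so it is determined by its residue modulo $n$. The second assertion follows. If $\alpha-\beta\in nL$, we get $B(\alpha,\beta)=1$, which is impossible because distinct minimal roots are not comparable. If $\alpha+\beta\in nL$, we get $B(\alpha,\beta)=-1$. Then the non-zero vector $\alpha+\beta$ has a $W$-translate in $F+F$, contrary to the choice of $n$.
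\end{proof}

\noindent
For a label $\ell$, let $\mu_\ell(x)$ denote the unique root of $\Min(x)\cap\Omega$ with label $\ell$, if there is one. An equality between such expressions means that both sides are undefined, or that both are defined and equal. If $\ell$ has type C, set
$$x\cdot\ell:=\begin{cases}x\triangle\{\pm\mu_\ell(x)\}&\text{if $\mu_\ell(x)$ is defined,}\\ x&\text{otherwise.}\end{cases}$$
These constructions commute with the action of $W'$.

\begin{lemma}\label{lem:Commute}
Let $\ell$ be a label of type C and let $\ell'$ be adjacent to $\ell$. For every $x\in X$, we have $x\cdot\ell\cdot\ell=x$ and $\mu_{\ell'}(x\cdot\ell)=\mu_{\ell'}(x)$. If $\ell'$ also has type C, then $x\cdot\ell\cdot\ell'=x\cdot\ell'\cdot\ell$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:Flip} gives $\mu_\ell(x\cdot\ell)=-\mu_\ell(x)$, hence the first equality. If $\mu_{\ell'}(x)$ is defined, it remains minimal in $x\cdot\ell$ by Lemmas~\ref{lem:Labels} and~\ref{lem:Flip}. Exchanging $x$ and $x\cdot\ell$ gives the converse, hence the second equality. Consequently, both sides of the last equality are obtained from $x$ by reversing those of $\mu_\ell(x)$ and $\mu_{\ell'}(x)$ that are defined.
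\end{proof}

\section{Closing the cusps}\label{section:Cusps}

\noindent
In this section, we replace $X$ with a set that has the same features but only finitely many orbits.

\begin{prop}\label{prop:Closing}
There exist a $W'$-invariant subset $E\subset X$, which contains the chambers and consists of finitely many $W'$-orbits, and, for each label $\ell$ of type C, a $W'$-equivariant map $x\mapsto x\ast\ell$ from $E$ to $E$, such that:
\begin{itemize}
\item[(i)] $x\ast\ell\ast\ell=x$, and $x\ast\ell\ast\ell'=x\ast\ell'\ast\ell$ if $\ell'$ is adjacent to $\ell$ and has type C;
\item[(ii)] $\mu_{\ell'}(x\ast\ell)=\mu_{\ell'}(x)$ if $\ell'$ is adjacent to $\ell$ and does not have type C;
\item[(iii)] $x\ast\ell=x\cdot\ell$ whenever $x\cdot\ell\in E$.
\end{itemize}
\end{prop}

\noindent
The model is the Euclidean triangle group $\widetilde A_2$. There, $X$ is a copy of $\mathbb{Z}^3$, flips change one coordinate by $\pm1$, and $W'$ acts by translations preserving the sum $h$ of the coordinates. We take for $E$ a slab $-N\leq h<N$. When a flip leaves the slab, we come back through the other side by shifting the third coordinate by $2N$. To do the same in general, we first need analogues of $h$.

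\paragraph{Heights.} For each $P\in\mathcal{P}$, choose classes $\fb_1,\dots,\fb_d$ forming a basis of $P/\mathbb{R}\delta_P$, and choose one class $\fc$ from each of the remaining pairs of opposite classes. We call the resulting pairs $i=(P,\fc)$ the \emph{indices of $P$}.

\medskip \noindent
These choices can be made $W'$-equivariantly, and we do so. Indeed, suppose that $w\in W'$ stabilises $P$ and let $\alpha\in P$ be a root. Then $2B(w\alpha,\alpha)$ lies in $D$ and is congruent to $2$, so $B(w\alpha,\alpha)=1$. Thus $w$ stabilises every class of $P$.

\medskip \noindent
Given an index $i=(P,\fc)$, write $\fc=\sum_k a_k\fb_k$ in $P/\mathbb{R}\delta_P$, and define the \emph{height} $h_i(x)\in\mathbb{R}$ of an orientation $x$ by
\begin{equation}\label{eq:Height}
m_\fc(x)-\sum_k a_k\,m_{\fb_k}(x)=h_i(x)\,\delta_\fc.
\end{equation}
We have $h_{wi}(wx)=h_i(x)$ for every $w\in W'$.

\begin{lemma}\label{lem:Heights}
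There exist constants $C,\kappa>0$ such that the following hold for all $x\in X$ and $P\in\mathcal{P}$.
\begin{itemize}
\item[(i)] A flip changes each height by at most $\kappa$.
\item[(ii)] If $x$ is $M_0$-linear on $P$, then $|h_i(x)|\leq C$ for every index $i$ of $P$.
\item[(iii)] If $|h_i(x)|\leq N$ for every index $i$ of $P$, then $x$ is $M$-linear on $P$, for some $M$ depending only on $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mathcal{P}$ consists of finitely many $W$-orbits, the coefficients $a_k$ and the ratios between the steps of a subspace $P$ take finitely many values altogether. A flip changes each $m_\fd(x)$ by at most one step, which proves (i). For (ii), apply to~\eqref{eq:Height} a form $f$ witnessing linearity and use~\eqref{eq:Bound}. For (iii), let $f$ be the form with $f(\delta_P)=1$ that vanishes on every $m_{\fb_k}(x)$. By~\eqref{eq:Height} and~\eqref{eq:Opposite}, $|f(m_\fd(x))|$ is bounded in terms of $N$ for every class $\fd$ of $P$. Every root of $x\cap P$ is the sum of some $m_\fd(x)$ and a non-negative multiple of $\delta_P$, so (iii) follows.
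\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Closing}.]
Fix a multiple $N$ of $n$ with $N>C+2\kappa$, and set
$$E:=\{x\in X\mid -N\leq h_i(x)<N\text{ for every index } i\}.$$
This set is $W'$-invariant, and it contains the chambers by Lemma~\ref{lem:Heights}(ii). It consists of finitely many $W'$-orbits by Lemma~\ref{lem:Heights}(iii) and Proposition~\ref{prop:Cofinite}.

\medskip \noindent
For an index $i=(P,\fc)$, let $\tau_i$ be the permutation of $R$ that adds $2N\delta_\fc$ on $\fc$, subtracts $2N\delta_\fc$ on $-\fc$, and fixes all other roots. It commutes with negation and moves only roots of type C. It preserves labels, because $\delta_\fc\in L$ and $n$ divides $N$.

\medskip \noindent
Say that $i$ is \emph{deep} for $x$ if $|h_i(x)|>C$. In this case, $x$ is trapped in $P$ by Lemmas~\ref{lem:Heights}(ii) and~\ref{lem:Dichotomy}. By Lemma~\ref{lem:Trapped}(ii), $\tau_i^{\pm1}x$ is then an orientation, and $h_i(\tau_i^{\pm1}x)=h_i(x)\pm2N$. By Lemma~\ref{lem:Trapped}(iii), any two indices that are deep for $x$ belong to equal or orthogonal subspaces. So there are finitely many of them, and the corresponding permutations have disjoint supports.

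\medskip \noindent
Let $k_i(x)$ be the integer such that $h_i(x)-2Nk_i(x)\in[-N,N)$. It vanishes unless $i$ is deep for $x$, so we can define the set of roots
$$\overline{x}:=\Big(\prod_i\tau_i^{-k_i(x)}\Big)x.$$
The map $x\mapsto\overline x$ is $W'$-equivariant and is the identity on $E$.

\begin{claim}\label{claim:Shift}
Let $\tau=\tau_i^{\pm1}$ and $y=\tau x$, and assume that $i$ is deep for both $x$ and $y$. Then:
\begin{itemize}
\item[(a)] $\mu_\ell(y)=\tau\mu_\ell(x)$ for every label $\ell$, and $y\cdot\ell=\tau(x\cdot\ell)$ if $\ell$ has type C;
\item[(b)] for every index $j\neq i$, either $h_j(x)=h_j(y)$ or both lie in $[-C,C]$;
\item[(c)] $\overline y=\overline x$.
\end{itemize}
\end{claim}

\noindent
Write $i=(P,\fc)$. Both orientations are trapped in $P$, so $\Min(y)=\tau\Min(x)$ by Lemma~\ref{lem:Trapped}(i). This proves (a). If an index $j\neq i$ of a subspace $Q$ is deep for $x$ or for $y$, then $Q=P$ or $Q\perp P$. In both cases, $\tau$ fixes pointwise the classes involved in the definition of $h_j$, which proves (b). Consequently, $k_j(y)=k_j(x)$ for $j\neq i$, while $k_i(y)=k_i(x)\pm1$. This gives (c) and proves Claim~\ref{claim:Shift}.

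\begin{claim}\label{claim:Reduce}
Let $z\in X$ have all its heights in $[-N-\kappa,N+\kappa]$. Then $\overline z\in E$. Moreover, $\overline{\overline z\cdot\ell}=\overline{z\cdot\ell}$ for every label $\ell$ of type C, and $\mu_\ell(\overline z)=\mu_\ell(z)$ for every other label $\ell$.
\end{claim}

\noindent
We argue by induction on the number of indices $i$ with $k_i(z)\neq0$. If there is none, then $\overline z=z\in E$. Otherwise, pick one. We have $k_i(z)=\pm1$; set $\tau:=\tau_i^{-k_i(z)}$ and $z':=\tau z$. Both $|h_i(z)|$ and $|h_i(z')|$ are at least $N-\kappa>C+\kappa$, so Claim~\ref{claim:Shift} applies to $z$ and $z'$. By (b), the induction hypothesis applies to $z'$; and by (c), $\overline{z'}=\overline z$. If $\ell$ does not have type C, then $\mu_\ell(z')=\mu_\ell(z)$ by (a). If $\ell$ has type C, then $z'\cdot\ell=\tau(z\cdot\ell)$ by (a). By Lemma~\ref{lem:Heights}(i), the index $i$ is still deep for $z\cdot\ell$ and $z'\cdot\ell$, so $\overline{z'\cdot\ell}=\overline{z\cdot\ell}$ by (c). Claim~\ref{claim:Reduce} for $z$ thus follows from the same claim for $z'$.

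\medskip \noindent
Now, for $x\in E$ and $\ell$ of type C, set $x\ast\ell:=\overline{x\cdot\ell}$. Claim~\ref{claim:Reduce} applies to $z=x\cdot\ell$. It shows that $x\ast\ell\in E$, that
$$x\ast\ell\ast\ell'=\overline{x\cdot\ell\cdot\ell'}$$
for every $\ell'$ of type C, and that $\mu_{\ell'}(x\ast\ell)=\mu_{\ell'}(x\cdot\ell)$ for every other $\ell'$. So (i) and (ii) follow from Lemma~\ref{lem:Commute}, and (iii) holds by definition.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
Let $\Phi$ and $\Pi'$ be as in Section~\ref{section:Labels}. For a label $\ell$ of type $u\in U$, let $H_\ell$ be a copy of $G_u$. For a label $\ell$ of type C, let $H_\ell$ have order two, and identify it with every $G_s$, $s\in S$. Each $H_\ell$ is isomorphic to a member of $\mathcal{G}$. Let $A:=\Phi\mathcal{H}$ be the graph product of these groups. For $g\in G_v$ and $\ell=[w\alpha_v]$, we write $g_\ell$ for the copy of $g$ in $H_\ell$. We now provide the data required by Lemma~\ref{lem:Criterion}.

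\medskip \noindent
\emph{The morphism.} The group $W$ acts on $A$ by $w(g_\ell)=g_{w\ell}$. We claim that
$$g\in G_v\ \mapsto\ \big(g_{[\alpha_v]},\,p(g)\big)$$
extends to a morphism $\Pi\to A\rtimes W$. It is a morphism on each $G_v$; for $v\in S$, this is because $[v\alpha_v]=[-\alpha_v]=[\alpha_v]$. Consider a relation $aba\cdots=bab\cdots$ given by an edge $\{v,v'\}$ with label $m$. The images of its two sides have the same coordinate in $W$. Their coordinates in $A$ are products of the same $m$ letters in opposite orders, with one letter in $H_{[\gamma]}$ for each of the $m$ positive roots $\gamma$ in $V_{\{v,v'\}}$. These roots lie in $F$ and any two of them satisfy $|B(\gamma,\gamma')|<1$. So their labels are pairwise adjacent, and the letters commute. This proves the claim.

\medskip \noindent
Write the morphism as $\pi\mapsto(\iota(\pi),p(\pi))$. Then
\begin{equation}\label{eq:Cocycle}
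\iota(\pi g)=\iota(\pi)\,g_{[p(\pi)\alpha_v]}\qquad(\pi\in\Pi,\ g\in G_v).
\end{equation}
Since $W'$ acts trivially on $A$, the restriction $\iota:\Pi'\to A$ is a morphism.

\medskip \noindent
\emph{The left action.} The group $\Pi=\Rot\rtimes W$ acts on $\Rot\times X$ by
$$rw\cdot(r',x):=(r\,wr'w^{-1},\,wx).$$
The point $o:=(1,R^+)$ has trivial stabiliser. Let $E$ be given by Proposition~\ref{prop:Closing} and set $Y:=\Rot\times E$. This subset contains $\Pi\cdot o$, it is $\Pi'$-invariant, and it consists of finitely many $\Pi'$-orbits.

\medskip \noindent
\emph{The right action.} Let a non-trivial element $g_\ell\in H_\ell$ act on $Y$ by
$$(r,x)\cdot g_\ell:=\begin{cases}(r,\ x\ast\ell)&\text{if $\ell$ has type C,}\\ (r\,j_{\omega}(g),\ x)&\text{if $\ell$ does not have type C and $\omega:=\mu_\ell(x)$ is defined,}\\ (r,\ x)&\text{otherwise.}\end{cases}$$
This is a right action of $H_\ell$. It commutes with $\Pi'$, since $j_{w\omega}(g)=wj_\omega(g)w^{-1}$ and since $\mu_\ell$ and $\ast$ are $W'$-equivariant. The actions of two adjacent vertex-groups commute: by Proposition~\ref{prop:Closing}(i) if both labels have type C, by Proposition~\ref{prop:Closing}(ii) if exactly one does, and by Lemmas~\ref{lem:Labels} and~\ref{lem:Conjugates} if neither does. So $A$ acts on $Y$ on the right, commuting with $\Pi'$.

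\medskip \noindent
\emph{Compatibility.} Let $\pi=rw\in\Pi$, let $g\in G_v$ be non-trivial, and set $\ell:=[w\alpha_v]$. We have $\pi\cdot o=(r,wR^+)$ and $\mu_\ell(wR^+)=w\alpha_v$. Hence, using Proposition~\ref{prop:Closing}(iii),
$$(\pi\cdot o)\cdot g_\ell=\begin{cases}(r,\ wvR^+)&\text{if } v\in S,\\ (r\,wgw^{-1},\ wR^+)&\text{if } v\in U.\end{cases}$$
In both cases, this is $\pi g\cdot o$. By~\eqref{eq:Cocycle} and induction on word length, $o\cdot\iota(\pi)=\pi\cdot o$ for every $\pi\in\Pi$.

\medskip \noindent
Lemma~\ref{lem:Criterion} now shows that $\iota:\Pi'\to\Phi\mathcal{H}$ is injective and that its image is a retract of a finite-index subgroup.
\end{proof}

\end{document}
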